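\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{STRICT PHYSICALITY IN THREE DIMENSIONS\\ AT ARBITRARILY LARGE ELASTIC ANISOTROPY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The question considered is whether a maximum entropy singular potential keeps three dimensional equilibria away from the boundary of the set of admissible moments when the elastic energy has no maximum principle. A criterion is proved under which a given boundary point is never attained. It involves only the elastic constants and the normal cone at that point, and requires neither small anisotropy nor a rate of blow up. In the Ball--Majumdar model it shows that a simple eigenvalue of the Q-tensor never equals $-\frac13$ if $(L_2+L_3)/L_1>-\frac75$, however large this ratio is, so that perfect alignment is the only possible failure of physicality. The constant $-\frac75$ is optimal when non-uniform temperatures and bounded fields are allowed. For the McMillan model, minimisers are shown to be strictly physical for all elastic constants. In general, however, strict physicality is false. A Shannon singular potential and a positive definite, frame-indifferent, quadratic elastic energy with constant coefficients are constructed for which the unique minimiser reaches the boundary.
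\end{abstract}

\section{Introduction}

In a molecular theory of an ordered fluid, the order parameter $b\in\R^k$ is the average of a function $a:X\to\R^k$ against a probability density $\rho$ on a space $(X,\mu)$ of molecular states. It is therefore confined to a bounded convex set $\cQ$. Following Katriel \emph{et al.}~\cite{KKLS} and Ball and Majumdar~\cite{BM}, who treated nematic liquid crystals, Taylor~\cite{T} enforces this constraint through the singular potential
\begin{equation}
\psi_s(b)=\min\Big\{\int_X\phi(\rho)\,d\mu:\ \rho\ge0,\ \int_X\rho\,d\mu=1,\ \int_Xa\rho\,d\mu=b\Big\},
\end{equation}
the main example being the Shannon entropy $\phi(\rho)=\rho\ln\rho$. A sample at temperature $T>0$ occupying $\Omega\subset\R^3$ then has free energy
\begin{equation}\label{eq:energy}
\mathcal I(b)=\int_\Omega W(\nabla b)+T\psi_s(b)+f(b)\,dx.
\end{equation}
Finite energy forces $b\in\cQ$ almost everywhere. A configuration is called \emph{strictly physical} if it takes values in a compact subset of $\cQ$. This stronger property is what makes the molecular distribution bounded and the equilibrium equations regular.

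For $W=|\nabla b|^p$, minimisers are shown to be strictly physical in \cite{T} by projecting onto sublevel sets of $\psi_s$, and the case of more general energies is left as an open problem. Ball~\cite{B} poses it for the Q-tensor model with unequal elastic constants. The difficulty is that a projection can increase an anisotropic elastic energy. In two dimensions the problem was solved by Bauman and Phillips~\cite{BP1,BP2}. In three dimensions, the results of Evans, Kneuss and Tran~\cite{EKT} bound by one the Hausdorff dimension of the contact set $\{x:b(x)\in\partial\cQ\}$ in the Q-tensor model with quadratic elasticity, and Liu and Xu~\cite{LX} have recently obtained this bound for the gradient flow. Geng and Tong~\cite{GT} exclude contact in a given compact subdomain when the anisotropy is sufficiently small. They also exclude it when the potential grows like a sufficiently large inverse power of the distance to $\partial\cQ$, which the logarithmic Ball--Majumdar potential does not.

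This work deals with quadratic $W$ having constant coefficients. Section~\ref{sec:var} sets up the problem and shows that minimisers are continuous up to $\partial\Omega$. Section~\ref{sec:rep} contains the main tool, Theorem~\ref{thm:main}, which replaces the maximum principle. Its idea is as follows. Near a contact point, the distance $u$ from $b$ to a supporting hyperplane of $\cQ$ need not be superharmonic. However, an operator of order one such as $(-\Delta)^{1/2}$, applied to $u$, gives the convolution of the entropic force with a kernel homogeneous of degree $-2$, and this kernel can be positive at arbitrarily large anisotropy. At a zero of $u$ the force must then be integrable against the inverse square of the distance, which is incompatible with the blow up of the potential.

The kernel is an inverse Funk transform, so that its positivity is a condition of the kind that characterises intersection bodies in convex geometry~\cite{GKS,K}. The idea of turning a system with a one-sided constraint into a scalar nonlocal problem is known from the Signorini problem; see R\"uland and Shi~\cite{RS}.

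Section~\ref{sec:app} has three conclusions.
\begin{enumerate}
\item In the Q-tensor model, put $\alpha=(L_2+L_3)/L_1$, so that ellipticity means $L_1>0$ and $\alpha>-\frac32$. For every $\alpha>-\frac75$, the only points of the four dimensional set $\partial\cQ$ that an equilibrium could reach form the two dimensional set of perfectly aligned states (Theorem~\ref{thm:Q}). This covers every ratio of splay to twist constants above $\frac3{10}$. The theorem allows a non-uniform temperature and a bounded field, and in that class it fails for every $\alpha\in(-\frac32,-\frac75)$ (Theorem~\ref{thm:sharp}).
\item Minimisers of the McMillan model~\cite{M}, the guiding example of \cite{T}, are strictly physical for all elastic constants. The same holds for a polar order parameter over an unbounded range of constants (Theorem~\ref{thm:McM}).
\item The general question of \cite{T} has a negative answer, even for a strictly convex, frame-indifferent free energy with constant coefficients, uniform temperature and no field (Theorem~\ref{thm:counter}).
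\end{enumerate}
Whether a Q-tensor minimiser can reach perfect alignment is not decided here.

\section{The Variational Problem}\label{sec:var}

Only a few qualitative properties of the singular potential are needed for the positive results.

\begin{definition}
Let $\cQ\subset\R^k$ be open, bounded and convex. A \emph{barrier} is a convex function $\psi\in C^1(\cQ)$ such that $\psi(b)\to+\infty$ as $b\to\partial\cQ$. The normal cone at $\bar b\in\partial\cQ$ is
\[
\cN(\bar b)=\{\eta\in\R^k:\eta\cdot(z-\bar b)\le0\text{ for all }z\in\cQ\}.
\]
\end{definition}

\begin{proposition}[From \cite{T}, Sections 2 and 3]\label{prop:T}
Let $\mu(X)<\infty$ and $a\in L^\infty(X,\R^k)$. Suppose that $1,a_1,\dots,a_k$ are linearly independent on every set of positive measure, as holds for linearly independent analytic functions on a ball or sphere. Then the set $\cQ$ of admissible moments is open, bounded and convex, and the Shannon singular potential $\psi_s$ is a smooth, strictly convex barrier. Moreover $\nabla\psi_s(b)=\lambda$ if and only if $b$ is the average of $a$ for the density proportional to $\exp(\lambda\cdot a)$.
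\end{proposition}

From now on $W(P)=\frac12\A P\cdot P$, where $\A$ is a constant symmetric operator on $\R^{k\times3}$, and $\cL b=\dv(\A\nabla b)$. The symbol is the symmetric matrix $\A(\xi)$ with $\A(\xi)c\cdot c=2W(c\otimes\xi)$. It is always assumed that $\A(\xi)$ is positive definite for $\xi\ne0$. By Plancherel's theorem this gives
\begin{equation}\label{eq:coercive}
\int_\Omega W(\nabla z)\,dx\ge c\int_\Omega|\nabla z|^2\,dx\qquad\text{for all }z\in H^1_0(\Omega,\R^k).
\end{equation}
Let $\Omega$ be bounded and smooth, let $f\in C^1(\R^k)$, and let $b_*\in C^2(\overline\Omega,\R^k)$ take values in $\cQ$. A \emph{minimiser} means a minimiser of \eqref{eq:energy}, with any barrier $\psi$ in place of $\psi_s$, among maps in $b_*+H^1_0(\Omega,\R^k)$ with values in $\cQ$ almost everywhere. Minimisers exist by \eqref{eq:coercive} and the direct method.

The interior estimate below is due to Evans, Kneuss and Tran~\cite{EKT}. A modification of their variation gives continuity at every point of $\partial\Omega$, which was proved outside an $\mathcal H^1$-null set in \cite{GT}.

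\begin{proposition}\label{prop:reg}
Every minimiser belongs to $H^2_{\rm loc}(\Omega)\cap C(\overline\Omega)$, equals $b_*$ on $\partial\Omega$, and satisfies $\cL b=T\nabla\psi(b)+\nabla f(b)$ almost everywhere.
\end{proposition}

\begin{proof}
Add a constant so that $\psi\ge0$, and put $w=b-b_*$. Suppose that $\varphi\in H^1_0\cap L^\infty$ and that $\int\psi(b+\epsilon\varphi)\le\int\psi(b)+\epsilon m$ for all small $\epsilon>0$. Then minimality gives
\begin{equation}\label{eq:VI}
\int_\Omega\A\nabla b\cdot\nabla\varphi+\nabla f(b)\cdot\varphi\,dx+Tm\ge0.
\end{equation}
Near a point of $\partial\Omega$, write the boundary as a graph and flatten it by a volume preserving shear. This replaces $\A$ by a smooth field $\tilde\A$ and preserves \eqref{eq:coercive}. Let $e$ be a tangential coordinate vector, let $\chi$ be a cut-off function in the chart, and let $D_d$ be the difference quotient in direction $e$ with small step $d$. Define
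\[
\Delta_dw(y)=D_{-d}(\chi^2D_dw)(y)=\frac{\chi^2(y)\big(w(y+de)-w(y)\big)+\chi^2(y-de)\big(w(y-de)-w(y)\big)}{d^2}.
\]
Since $\Delta_db_*$ is bounded uniformly in $d$, there is a constant $M$ such that $c_d=b_*-M^{-1}\Delta_db_*$ takes values in a fixed compact subset of $\cQ$. Take
\[
\varphi=\Delta_dw-Mw=\Delta_db+M(c_d-b).
\]
For small $\epsilon$, the map $b+\epsilon\varphi$ is a convex combination of $b$, its two translates and $c_d$. Hence
\[
\psi(b+\epsilon\varphi)\le\psi(b)+\epsilon\Delta_d(\psi(b))+\epsilon M\psi(c_d).
\]
The middle term integrates to zero, so \eqref{eq:VI} holds with $m$ independent of $d$. As $\cL b_*$ and $\nabla f(b)$ are bounded, it follows that
\[
\int D_d(\tilde\A\nabla w)\cdot\nabla(\chi^2D_dw)\,dy\le C+C\|\Delta_dw\|_2\le C+C\|\nabla z_d\|_2,\qquad z_d=\chi D_dw\in H^1_0.
\]
By the product rule, the left-hand side is at least $\int\tilde\A\nabla z_d\cdot\nabla z_d\,dy-C-C\|\nabla z_d\|_2$. Thus $z_d$ is bounded in $H^1_0$, and $\chi\partial_ew\in H^1_0$.

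In the interior this argument applies to every direction, so $b\in H^2_{\rm loc}(\Omega)$ and $b$ is continuous in $\Omega$. At the boundary, let $z$ be $\chi w$ extended by zero. Then $z,\partial_1z,\partial_2z\in H^1(\R^3)$. Since $(1+|\xi|^2)^{-1}(1+\xi_1^2+\xi_2^2)^{-1}$ is integrable on $\R^3$, the Cauchy--Schwarz inequality gives $\hat z\in L^1$. So $z$ is continuous and vanishes on the boundary.

Finally, take $\varphi=\chi(c-b)$ in \eqref{eq:VI}, where $c\in\cQ$, $0\le\chi\in C_c^\infty(\Omega)$ and $m=\int\chi(\psi(c)-\psi(b))$. This gives
\[
T\psi(c)\ge T\psi(b)+(\cL b-\nabla f(b))\cdot(c-b)
\]
almost everywhere. Letting $c$ range over a countable dense set identifies $\cL b-\nabla f(b)$ as $T\nabla\psi(b)$.
\end{proof}

\begin{remark}\label{rem:convex}
There is a converse for convex energies. Let $T(x)$ be positive and bounded, let $g\in L^2$, and let $b\in H^2(\Omega)$ solve $\cL b=T\nabla\psi(b)+g$. Then $b$ is the unique minimiser of $\int W(\nabla b)+T\psi(b)+g\cdot b$ for its own boundary values. Indeed its energy is finite, because $\psi(b)\le\psi(c)+\nabla\psi(b)\cdot(b-c)$ for any fixed $c\in\cQ$. By convexity of $\psi$, adding $z\in H^1_0$ raises the energy by at least $\int W(\nabla z)$.
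\end{remark}

\begin{lemma}\label{lem:normal}
Let $\psi$ be a barrier and let $z_j\in\cQ$ converge to $\bar b\in\partial\cQ$. Then $|\nabla\psi(z_j)|\to\infty$, and every limit point of $\nabla\psi(z_j)/|\nabla\psi(z_j)|$ belongs to $\cN(\bar b)$.
\end{lemma}

\begin{proof}
For each $c\in\cQ$, convexity gives $\nabla\psi(z_j)\cdot(c-z_j)\le\psi(c)-\psi(z_j)\to-\infty$. Both claims follow.
\end{proof}

\section{Repelling Boundary Points}\label{sec:rep}

The Funk transform $\cR\omega(\xi)$ of a function $\omega$ on $\Sp$ is its mean over the great circle orthogonal to $\xi$. The following facts are classical; see \cite{K}. The transform multiplies spherical harmonics of even degree $l$ by the Legendre value $P_l(0)$, whose modulus is comparable to $(1+l)^{-1/2}$. On even functions $\cR^{-1}$ therefore preserves smoothness, and maps $H^r(\Sp)$ continuously into $H^{r-1/2}(\Sp)$. Furthermore, for even continuous $\omega$ and the convention $\hat v(\xi)=\int v(x)e^{-ix\cdot\xi}\,dx$,
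\begin{equation}\label{eq:FT}
\Phi(x)=\frac{\omega(x/|x|)}{2\pi^2|x|^2}\quad\text{has Fourier transform}\quad\hat\Phi(\xi)=\frac{\cR\omega(\xi/|\xi|)}{|\xi|}.
\end{equation}

\begin{definition}
A \emph{gauge} is a function $h(\xi)=\epsilon|\xi|+\int_{\Sp}|\xi\cdot y|\,dm(y)$, where $\epsilon>0$ and $m$ is a finite non-negative measure.
\end{definition}

\begin{lemma}\label{lem:stable}
If $h$ is a gauge and $t>0$, then $e^{-th}$ is the Fourier transform of a bounded even probability density $p_t$. Moreover $(p_t*|\cdot|^{-2})(x)\le C|x|^{-2}$, with $C$ independent of $t$.
\end{lemma}

\begin{proof}
By scaling, take $t=1$. The function $\exp(-\int|\xi\cdot y|\,dm)$ is a limit of products of characteristic functions of Cauchy laws on lines. By L\'evy's continuity theorem it is the Fourier transform of an even probability measure $q$. Hence $p_1=P*q$, where $P$ is the Poisson kernel with transform $e^{-\epsilon|\xi|}$.

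Since $P\le C(1+|x|)^{-4}$, it holds that $P*|\cdot|^{-2}\le C(1+|x|^2)^{-1}$. Write $x=re$ with $|e|=1$. Under $q$, the variable $y\cdot e$ has the Cauchy law of scale $\gamma=h(e)-\epsilon$, understood as a point mass if $\gamma=0$. Therefore
\[
(p_1*|\cdot|^{-2})(x)\le C\int\frac{dq(y)}{1+(r-y\cdot e)^2}=\frac{C(1+\gamma)}{(1+\gamma)^2+r^2}\le\frac{C'}{r^2}.\qedhere
\]
\end{proof}

\begin{definition}\label{def:rep}
A point $\bar b\in\partial\cQ$ is \emph{repelling} for $W$ if there exist $\nu\in\cN(\bar b)$, a gauge $h$ and an even continuous map $\omega:\Sp\to\R^k$ such that
\begin{equation}\label{eq:rep}
\cR\omega(\xi)=h(\xi)\A(\xi)^{-1}\nu\qquad\text{and}\qquad\omega(y)\cdot\eta>0
\end{equation}
for all $\xi,y\in\Sp$ and all $\eta\in\cN(\bar b)\setminus\{0\}$.
\end{definition}

The barrier does not appear in this definition. In what follows, maps in $H^2$ are identified with their continuous representatives.

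\begin{theorem}\label{thm:main}
Let $\psi$ be a barrier and let $B\subset\R^3$ be a ball with centre $x_0$. Let $b\in H^2(B,\R^k)$ take values in $\cQ$ almost everywhere and satisfy
\begin{equation}\label{eq:EL}
\cL b=T(x)\nabla\psi(b)+g(x),
\end{equation}
where $T$ is measurable, $\inf T>0$ and $\int_B|g|\,|x-x_0|^{-2}\,dx<\infty$. Then $b(x_0)$ is not a repelling point of $\partial\cQ$.
\end{theorem}

The condition on $g$ holds at every $x_0$ if $g\in L^p$ for some $p>3$.

\begin{proof}
Take $x_0=0$ and suppose that $\bar b=b(0)$ is repelling, with $\nu,h,\omega$ as in \eqref{eq:rep}. By Lemma~\ref{lem:normal}, compactness and the continuity of $b$, the ball can be shrunk so that, for some $c>0$,
\begin{equation}\label{eq:acute}
\omega(y)\cdot\nabla\psi(b(x))\ge c\,|\nabla\psi(b(x))|\qquad\text{for all }y\in\Sp\text{ and almost all }x\in B.
\end{equation}
Let $0\le\chi\in C_c^\infty(B)$ equal one near the origin, and define $v=\chi(\bar b-b)$ and $u=\nu\cdot v$. Then $v\in H^2(\R^3)$ and $v(0)=0$, while $u\ge0$ because $\nu\in\cN(\bar b)$. The compactly supported function $F=-\cL v\in L^2$ has the form
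\[
F=\chi T\nabla\psi(b)+\tilde g,\qquad\int|\tilde g|\,|x|^{-2}\,dx<\infty.
\]

\emph{Step 1: the entropic force is integrable against $|x|^{-2}$.} Let $\Phi$ be as in \eqref{eq:FT}. Since $\hat v=\A(\xi)^{-1}\hat F$ and the symbol is symmetric, \eqref{eq:rep} and homogeneity give $h\hat u=\hat\Phi\cdot\hat F$. Define
\[
U(t)=\int u\,p_t\,dx=(2\pi)^{-3}\int e^{-th}\hat u\,d\xi.
\]
Here $\Phi\in L^1+L^2$ and $F\in L^1\cap L^2$, and both $p_t$ and $\Phi$ are even. Thus for $t>0$,
\[
-U'(t)=(2\pi)^{-3}\int e^{-th}\,\hat\Phi\cdot\hat F\,d\xi=\int(p_t*\Phi)\cdot F\,dx.
\]
Now $U\ge0$, and $U(t)\to u(0)=0$ as $t\to0$. By the mean value theorem there are $t_j\to0$ with $U'(t_j)\ge0$. Using \eqref{eq:acute} and then Lemma~\ref{lem:stable},
\[
\frac{c}{2\pi^2}\int(p_{t_j}*|\cdot|^{-2})\,\chi T|\nabla\psi(b)|\,dx\le-\int(p_{t_j}*\Phi)\cdot\tilde g\,dx\le C\int\frac{|\tilde g|}{|x|^2}\,dx.
\]
As $p_t$ converges weakly to a point mass, $\liminf_j(p_{t_j}*|\cdot|^{-2})(x)\ge|x|^{-2}$. Fatou's lemma now gives
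\begin{equation}\label{eq:key}
\int\frac{\chi T|\nabla\psi(b)|}{|x|^2}\,dx<\infty,\qquad\text{and hence}\qquad\int\frac{|F|}{|x|^2}\,dx<\infty.
\end{equation}

\emph{Step 2: linear growth in the mean.} Let $G$ be the fundamental solution of $-\cL$. It is homogeneous of degree $-1$ and smooth away from the origin. Since $v(0)=0$,
\[
v(x)=\int\big(G(x-y)-G(-y)\big)F(y)\,dy.
\]
Consider the mean of $|G(x-y)-G(-y)|$ over $x$ in the shell $S_r=\{r<|x|<2r\}$. For $|y|>4r$ it is at most $Cr|y|^{-2}$, by the bound on $\nabla G$. For $|y|\le4r$ it is at most $C(r^{-1}+|y|^{-1})\le Cr|y|^{-2}$. By \eqref{eq:key}, the mean of $|b-\bar b|$ over $S_r$ is therefore at most $Cr$ for small $r$.

\emph{Step 3: the potential stays bounded along a sequence.} Put $r_j=2^{-j}$ for large $j$, and let $M_j$ be the mean of $|\nabla\psi(b)|$ over $S_{r_j}$. Then $\sum r_jM_j<\infty$ by \eqref{eq:key}. Chebyshev's inequality provides points $x_j\in S_{r_j}$ such that $z_j=b(x_j)$ lies in $\cQ$ and
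\[
|z_j-\bar b|\le3Cr_j,\qquad|\nabla\psi(z_j)|\le3M_j.
\]
By convexity,
\[
\psi(z_j)-\psi(z_{j-1})\le\nabla\psi(z_j)\cdot(z_j-z_{j-1})\le27Cr_jM_j.
\]
So $\psi(z_j)$ is bounded above while $z_j\to\bar b\in\partial\cQ$, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor:min}
A minimiser never takes a repelling value. If every point of $\partial\cQ$ is repelling, then every minimiser is strictly physical.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:reg} and Theorem~\ref{thm:main}, noting that $b(\overline\Omega)$ is compact.
\end{proof}

To verify Definition~\ref{def:rep}, fix $n\in\Sp$ and use the gauge $h_\epsilon(\xi)=|\xi\times n|+\epsilon|\xi|$. Its measure $m$ is a quarter of arc length on the great circle orthogonal to $n$. For $\xi,y\in\Sp$ write $s=|\xi\times n|$ and $t=(y\cdot n)^2$.

\begin{definition}
A function $\Gamma$ on $\Sp$ has \emph{profile} $\Pi\in C([0,1])$ if $s\,\Gamma=\frac\pi2\cR\big[t^{1/2}\Pi(t)\big]$.
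\end{definition}

\begin{lemma}\label{lem:profile}
\begin{enumerate}
\item The map $\Gamma\mapsto\cR^{-1}(h_\epsilon\Gamma)$ is bounded from the even functions in $C^2(\Sp)$ to $C(\Sp)$.
\item If $\Gamma$ is smooth and positive and has a positive profile, then $\cR^{-1}(h_\epsilon\Gamma)>0$ for all small $\epsilon>0$.
\item For $\beta>-1$ the profile of $(1+\beta s^2)^{-1}$ is $(1+\beta t)^{-3/2}$. The profiles of $1$, $s^2$ and $s^4$ are $1$, $\frac32t$ and $\frac{15}8t^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $s$ is smooth apart from two conical points, so it lies in $H^{7/4}(\Sp)$. Hence $\cR^{-1}(h_\epsilon\Gamma)\in H^{5/4}(\Sp)\subset C(\Sp)$, with norm at most $C\|\Gamma\|_{C^2}$. This is the first statement.

For the second, write $\cR^{-1}(h_\epsilon\Gamma)=\frac\pi2t^{1/2}\Pi(t)+\epsilon\cR^{-1}\Gamma$. The function $\cR^{-1}\Gamma$ is smooth and invariant under rotations about $n$, so its value on the circle $t=0$ is $\Gamma(n)>0$. The sum is therefore positive in a fixed neighbourhood of this circle. Elsewhere the first term dominates for small $\epsilon$.

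For the third, $t^{1/2}=s|\cos\theta|$ on the great circle orthogonal to $\xi$, for a suitable arc length parameter $\theta$. Substituting $w=\sin\theta$ gives
\[
\frac\pi2\cR\big[t^{1/2}(1+\beta t)^{-3/2}\big]=\int_0^1\frac{s\,dw}{(1+\beta s^2-\beta s^2w^2)^{3/2}}=\frac{s}{1+\beta s^2}.
\]
The remaining profiles follow by expanding in $\beta$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The Q-tensor Model}

Let $X=\Sp$ and $a(p)=p\otimes p-\frac13I$. Then $\cQ$ is the set of symmetric traceless matrices whose eigenvalues exceed $-\frac13$, and $\psi_s$ is the Ball--Majumdar potential~\cite{BM}. The elastic energy is
\begin{equation}\label{eq:LdG}
W=\tfrac12\big(L_1Q_{ij,l}Q_{ij,l}+L_2Q_{ij,j}Q_{il,l}+L_3Q_{ij,l}Q_{il,j}\big),\qquad L_1>0,\quad\alpha=\frac{L_2+L_3}{L_1}.
\end{equation}
A matrix in $\partial\cQ$ either has $-\frac13$ as a simple eigenvalue or is \emph{perfectly aligned}, meaning that it equals $a(p)$ for some $p\in\Sp$.

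\begin{theorem}\label{thm:Q}
Let $\alpha>-\frac75$, and let $\psi$ be any barrier on $\cQ$.
\begin{enumerate}
\item Let $Q\in H^2_{\rm loc}(\Omega)$ solve \eqref{eq:EL}, with $\inf T>0$ and $g\in L^p_{\rm loc}$ for some $p>3$. Then there is no point of $\Omega$ at which $-\frac13$ is a simple eigenvalue of $Q$.
\item At each point of $\overline\Omega$, a minimiser either lies in $\cQ$ or is perfectly aligned. In particular it is strictly physical if and only if it is nowhere perfectly aligned.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to show that $\bar Q\in\partial\cQ$ is repelling when $-\frac13$ is a simple eigenvalue, with unit eigenvector $n$. The least eigenvalue is smooth near $\bar Q$, and its gradient there is $N=n\otimes n-\frac13I$. So $\cN(\bar Q)$ is the ray through $\nu=-N$.

For $|\xi|=1$ the symbol is given by $\A(\xi)E\cdot E=L_1(|E|^2+\alpha|E\xi|^2)$. It is a multiple of the identity on each of three orthogonal subspaces: the multiples of $\xi\otimes\xi-\frac13I$, the matrices $\xi\otimes e+e\otimes\xi$ with $e\perp\xi$, and the matrices annihilating $\xi$. The eigenvalues are $L_1(1+\frac23\alpha)$, $L_1(1+\frac12\alpha)$ and $L_1$. The projections of $N$ onto these subspaces have squared norms $\frac16(2-3s^2)^2$, $2s^2(1-s^2)$ and $\frac12s^4$. Therefore
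\begin{equation}\label{eq:Gamma}
\Gamma(\xi):=N\cdot\A(\xi)^{-1}N=\frac{4+2\alpha+2\alpha s^2+\alpha^2s^4}{D},\qquad D=L_1(3+2\alpha)(2+\alpha)>0.
\end{equation}
By Lemma~\ref{lem:profile}, the profile $\Pi$ of $\Gamma$ satisfies
\begin{equation}\label{eq:Pi}
D\,\Pi(t)=4+2\alpha+3\alpha t+\tfrac{15}8\alpha^2t^2=\tfrac{15}8\big(\alpha t+\tfrac45\big)^2+2\big(\alpha+\tfrac75\big),
\end{equation}
which is positive. The same lemma shows that, for small $\epsilon$, the map $\omega=\cR^{-1}(h_\epsilon\A^{-1}\nu)$ is continuous and $\omega\cdot\nu=\cR^{-1}(h_\epsilon\Gamma)>0$.
\end{proof}

\begin{remark}
If $\psi$ and $f$ are smooth, elliptic regularity now shows that a minimiser is smooth in $\Omega$ wherever it is not perfectly aligned. The first statement also applies to the gradient flow at every time when $Q\in H^2$ and $\partial_tQ\in H^1$, by including $\partial_tQ$ in $g$. For the solutions of \cite[Theorem 1.1]{LX} this is almost every time.
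\end{remark}

The result is stable under the addition of the cubic elastic term.

\begin{corollary}
For each $\alpha>-\frac75$ there is $\delta>0$ with the following property. Add $\frac12L_4Q_{lm}Q_{ij,l}Q_{ij,m}$ to \eqref{eq:LdG}, with $|L_4|<\delta L_1$. Then no $H^2_{\rm loc}$ solution of the Euler--Lagrange system of \eqref{eq:energy} has $-\frac13$ as a simple eigenvalue at any point.
\end{corollary}

\begin{proof}
Suppose that this happens at the origin, and freeze the coefficients at $\bar Q=Q(0)$. The symbol changes by $L_4\,\xi\cdot\bar Q\xi$ times the identity. By the first part of Lemma~\ref{lem:profile}, $\bar Q$ is still repelling if $\delta$ is small. By rotational invariance $\delta$ can be chosen independently of $\bar Q$.

The system takes the form \eqref{eq:EL} with
\[
|g|\le C\big(1+|\nabla Q|^2+|Q-\bar Q|\,|\nabla^2Q|\big).
\]
Hardy's inequality gives $|\nabla Q|/|x|\in L^2(B)$. Its one dimensional version along rays then gives $|Q-\bar Q|/|x|^2\in L^2(B)$. Hence $\int_B|g||x|^{-2}\,dx<\infty$, and Theorem~\ref{thm:main} applies.
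\end{proof}

The threshold in \eqref{eq:Pi} came from one particular gauge. The next result shows that it is nevertheless the exact threshold for the first statement of Theorem~\ref{thm:Q}, apart from the endpoint itself.

\begin{theorem}\label{thm:sharp}
Let $-\frac32<\alpha<-\frac75$, and let $\psi=\psi_s$. There exist a ball $B$ centred at the origin, a function $T$ bounded above and below by positive constants, a bounded field $g$, and a solution $Q\in H^2(B)$ of \eqref{eq:EL} such that $Q(x)\in\cQ$ for $x\in\overline B\setminus\{0\}$ and $Q(0)=\operatorname{diag}(\frac16,\frac16,-\frac13)$. It is the unique minimiser of $\int_BW(\nabla Q)+T\psi_s(Q)+g\cdot Q\,dx$ for its boundary values.
\end{theorem}

\begin{proof}
Take $n=e_3$. Given $F\in C^\infty([0,1])$, let $m=\cR^{-1}[F(1-y_3^2)]$ and define
\[
q(x)=-\frac1{4\pi}\int_{\Sp}|x\cdot\xi|\,m(\xi)\,\A(\xi)^{-1}N\,d\xi.
\]
This map is even, homogeneous of degree one and smooth away from the origin. Write $c=x_3/|x|$ and $\tau=1-c^2$. By symmetry $N\cdot q=|x|U(c)$ with $U$ even. Since $\cL(|x\cdot\xi|E)=2\delta(x\cdot\xi)\A(\xi)E$ for a constant matrix $E$, and similarly for the Laplacian,
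\begin{equation}\label{eq:q}
-\cL q=\frac{F(\tau)}{|x|}N,\qquad\big((1-c^2)U'\big)'+2U=-\cR(\Gamma m).
\end{equation}
The aim is to choose $F>0$ so that $U>0$.

Write \eqref{eq:Gamma} as $\Gamma=\Gamma_0+\Gamma_1\xi_3^2+\Gamma_2\xi_3^4$, where $\Gamma_2=\alpha^2/D>0$, and define
\[
K(\tau,\zeta)=\Gamma_0+\tfrac12\Gamma_1(3\zeta-\tau)+\tfrac18\Gamma_2(15\zeta^2-6\zeta\tau-\tau^2).
\]
Regarding $\cR(\Gamma m)$ as a function of $\tau$, it holds that
\begin{equation}\label{eq:volterra}
\int_0^\tau\cR(\Gamma m)\,d\tau'=\int_0^\tau K(\tau,\zeta)F(\zeta)\,d\zeta=:2\tau J(\tau).
\end{equation}
Indeed $\cR[\xi_3^{2i}]=\gamma_i\tau^i$ with $\gamma_{i+1}/\gamma_i=(2i+1)/(2i+2)$. So for $F=\zeta^i$ both sides equal
\[
\frac{\Gamma_0\tau^{i+1}}{i+1}+\frac{(2i+1)\Gamma_1\tau^{i+2}}{2(i+1)(i+2)}+\frac{(2i+1)(2i+3)\Gamma_2\tau^{i+3}}{4(i+1)(i+2)(i+3)},
\]
and polynomials are dense in $C^\infty([0,1])$.

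Multiplying the second equation in \eqref{eq:q} by $c$ gives $\big((1-c^2)(cU'-U)\big)'=-c\,\cR(\Gamma m)$. Integrating from $c$ to $1$ and using \eqref{eq:volterra} gives $cU'-U=J(1-c^2)$. The only even solution is
\begin{equation}\label{eq:U}
U(c)=-J(1)+c\int_0^c\frac{J(1-w^2)-J(1)}{w^2}\,dw.
\end{equation}

Direct substitution shows that $K(1,1-t)=\Pi(t)$. By \eqref{eq:Pi} this is negative at $t=-4/(5\alpha)\in(0,1)$. Choose $F\ge0$, not identically zero, supported in $\{\zeta\in(0,1):K(1,\zeta)<0\}$. Then $J(1)<0$. The function $K$ is concave in $\tau$, and $K(\zeta,\zeta)=\Gamma_0+\Gamma_1\zeta+\Gamma_2\zeta^2>0$. So for $\zeta$ in the support of $F$ and $\zeta\le\tau\le1$,
\[
K(\tau,\zeta)\ge\frac{\tau-\zeta}{1-\zeta}K(1,\zeta)\ge\tau K(1,\zeta).
\]
For $\tau<\zeta$ it is immediate that $0\ge\tau K(1,\zeta)$. Hence $J(\tau)\ge J(1)$, and \eqref{eq:U} gives $U\ge-J(1)>0$. Since $U$ depends linearly on $F$, adding a small constant to $F$ makes both $F$ and $U$ positive.

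Now put $Q=-\frac12N+q$, which is in $H^2_{\rm loc}$. Its least eigenvalue is $-\frac13+|x|U+O(|x|^2)$, with eigenvector $e_3+O(|x|)$. On a small punctured ball, therefore, $Q\in\cQ$. Lemma~\ref{lem:app} in the appendix gives $\nabla\psi_s(Q)=-\kappa N+O(1)$, where $\kappa|x|$ is bounded above and below by positive constants. Define $T=F(\tau)/(\kappa|x|)$. Then $g=\cL Q-T\nabla\psi_s(Q)$ is bounded, by \eqref{eq:q}. Minimality follows from Remark~\ref{rem:convex}.
\end{proof}

\subsection{The McMillan and Polar Models}

In the McMillan model of the smectic A phase the director $n$ is fixed. The order parameter $b=(b_1,b_2)=(S,\sigma)$ ranges over the trapezium
\[
\cQ=\Big\{-\tfrac12<S<1,\ |\sigma|<\tfrac13(S+2)\Big\};
\]
see \cite[Section 4.3]{T}. The model is invariant under rotations about $n$ and under $\sigma\mapsto-\sigma$, which is a shift by half a layer. The general elliptic quadratic energy with these symmetries is
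\begin{equation}\label{eq:McM}
W=\frac12\sum_{j=1}^2\Big(K_j^\perp|\nabla b_j\times n|^2+K_j^\parallel(\nabla b_j\cdot n)^2\Big),\qquad K_j^\perp,K_j^\parallel>0.
\end{equation}
In the polar model $X=\Sp$ and $a(p)=p$, so that $\cQ$ is the open unit ball, and
\begin{equation}\label{eq:polar}
W=\tfrac12\big(K_1(\dv b)^2+K_2|\curl b|^2\big).
\end{equation}

\begin{theorem}\label{thm:McM}
For any barrier, every minimiser of the McMillan model is strictly physical, whatever the four constants in \eqref{eq:McM}. The same holds for the polar model whenever $0<K_2<3K_1$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:min} it suffices to show that every boundary point is repelling.

For \eqref{eq:McM} the inverse symbol is diagonal. Its entries are
\[
\Gamma^{(j)}=\frac1{K_j^\parallel(1+\beta_js^2)},\qquad\beta_j=\frac{K_j^\perp}{K_j^\parallel}-1>-1.
\]
By Lemma~\ref{lem:profile}, for small $\epsilon$ both functions $\omega_j=\cR^{-1}(h_\epsilon\Gamma^{(j)})$ are continuous and positive. The map in \eqref{eq:rep} is then $\omega=(\nu_1\omega_1,\nu_2\omega_2)$. There are three cases.
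\begin{itemize}
\item In the interior of an edge, let $\nu$ be the outward normal. Then $\omega\cdot\nu>0$.
\item At $(-\frac12,\pm\frac12)$ the normal cone is generated by $(-1,0)$ and $(-1,\pm3)$. With $\nu=(-1,0)$, the product of $\omega$ with either generator is $\omega_1$.
\item At $(1,\pm1)$ the normal cone is generated by $(1,0)$ and $(-1,\pm3)$, and it contains $\nu=(\delta,\pm1)$ for $\delta>0$. The two products are $\delta\omega_1$ and $3\omega_2-\delta\omega_1$, which are positive for small $\delta$.
\end{itemize}

For \eqref{eq:polar} and $|\bar b|=1$, take $\nu=n=\bar b$. Then $\nu\cdot\A(\xi)^{-1}\nu=K_1^{-1}+(K_2^{-1}-K_1^{-1})s^2$. Its profile is $K_1^{-1}+\frac32(K_2^{-1}-K_1^{-1})t$, which is positive on $[0,1]$ when $K_2<3K_1$. Lemma~\ref{lem:profile} completes the proof.
\end{proof}

\subsection{A Model That Is Not Strictly Physical}

The example of Theorem~\ref{thm:sharp} relies on a non-uniform temperature. It will now be shown that contact can also occur in a completely homogeneous model. Consider finitely extensible molecules whose end to end vector $y$ lies in the unit ball $X\subset\R^3$, with Lebesgue measure. The order parameter is the fourth moment, so that $a(y)=y^{\otimes4}$ and $k=15$. As in the examples of \v Sver\'ak and Yan~\cite{SY} for convex functions of the gradient, an equivariant map is chosen first, and an invariant energy is fitted to it.

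\begin{theorem}\label{thm:counter}
Let $\psi_s$ be the Shannon singular potential of this model. There exist a positive definite, $O(3)$-invariant quadratic form $W$, a ball $B\subset\R^3$ centred at the origin, and smooth boundary data with values in $\cQ$, such that the unique minimiser of
\[
\int_BW(\nabla b)+\psi_s(b)\,dx
\]
is Lipschitz and satisfies $b(0)\in\partial\cQ$.
\end{theorem}

\begin{proof}
Let $H_l$ be the space of spherical harmonics of degree $l$. Let $Y_l:\Sp\to H_l$ be the equivariant map given by the normalised zonal harmonics, so that $Y_l(p)\cdot Y_l(p')=P_l(p\cdot p')$. After an equivariant linear change of variables, $b$ takes values in $H_0\oplus H_2\oplus H_4$, and $a(y)=|y|^4(Y_0,Y_2,Y_4)(y/|y|)$. The solution will have the form
\begin{equation}\label{eq:ansatz}
b(x)=\sum_{l=0,2,4}\beta_l(r)\,Y_l(x/r),\qquad r=|x|.
\end{equation}

\emph{Step 1: the potential near $b=0$.} Let $\ell=\sum\ell_lP_l$ be positive on $[-1,1]$. Consider the multiplier $\lambda=-r^{-1}\sum\ell_lY_l(x/r)$. Rescaling $y$ by $r^{1/4}$ shows that the corresponding moment is $r\sum Z_l(\ell,r)Y_l(x/r)$, where
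\[
Z_l(\ell,r)=\frac{\int_{|y|^4<1/r}|y|^4P_l(y_3/|y|)\,e^{-|y|^4\ell(y_3/|y|)}\,dy}{\int_{|y|^4<1/r}e^{-|y|^4\ell(y_3/|y|)}\,dy}.
\]
For $r\le0$ define $Z$ by integrating over all of $\R^3$. Then $Z$ is $C^1$, and $Z(\ell,r)-Z(\ell,0)=O(r^m)$ for every $m$. The matrix $-\partial Z/\partial\ell$ is the covariance matrix of the three functions $|y|^4P_l(y_3/|y|)$, and so is invertible.

For $\epsilon>0$ put
\[
\bar\ell(c)=\epsilon+(1-c^2)^2=\big(\epsilon+\tfrac8{15}\big)-\tfrac{16}{21}P_2(c)+\tfrac8{35}P_4(c),\qquad\bar\beta=Z(\bar\ell,0),\qquad\mu_l=\bar\ell_l\bar\beta_l.
\]
Radial integration shows that $\bar\beta_l/\bar\beta_0$ is the mean of $P_l$ on $[-1,1]$ with weight $\bar\ell^{-7/4}$. As $\epsilon\to0$ this weight concentrates at $\pm1$, so $\bar\beta_l/\bar\beta_0\to1$. Since $64\cdot\frac8{35}-8\cdot\frac{16}{21}-\frac8{15}=8$, one can fix $\epsilon$ such that
\begin{equation}\label{eq:E}
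\bar\beta_0,\bar\beta_2,\bar\beta_4>0,\qquad E:=\tfrac1{162}(64\mu_4+8\mu_2-\mu_0)>0.
\end{equation}

By the implicit function theorem, the equation $Z(\ell,r)=\gamma$ has a $C^1$ solution $\ell=\Lambda(\gamma,r)$ for $(\gamma,r)$ near $(\bar\beta,0)$. It satisfies $\Lambda(\bar\beta,r)=\bar\ell+O(r^m)$ for every $m$. Let $\beta=r\gamma$ in \eqref{eq:ansatz}, with $\gamma$ near $\bar\beta$ and $r>0$ small. Then Proposition~\ref{prop:T} gives $b\in\cQ$ and
\begin{equation}\label{eq:force}
-\nabla\psi_s(b)=\frac1r\sum_l\Lambda_l(\gamma,r)\,Y_l.
\end{equation}

\emph{Step 2: the elastic energy.} For $l\ge1$ there is an orthogonal decomposition of $O(3)$ representations
\[
H_l\otimes\R^3\cong H_{l-1}\oplus(H_l\otimes\det)\oplus H_{l+1},
\]
while $H_0\otimes\R^3\cong H_1$. Let $D_l^-$, $D_l^0$, $D_l^+$ be the corresponding parts of the gradient of the $H_l$ component of $b$. For maps \eqref{eq:ansatz}, the gradient formula \cite[Chapter 5]{E} gives $D_l^0=0$ and
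\begin{equation}\label{eq:grad}
D_l^+=c_l^+\Big(\beta_l'-\frac{l\beta_l}r\Big)Y_{l+1},\qquad D_l^-=c_l^-\Big(\beta_l'+\frac{(l+1)\beta_l}r\Big)Y_{l-1},
\end{equation}
where $(c_l^+)^2=\frac{l+1}{2l+1}$ and $(c_l^-)^2=\frac l{2l+1}$.

Let $M_1,M_3$ be positive definite symmetric $2\times2$ matrices, and let $M_5>0$. Define
\[
2W=M_1\binom{D_0^+}{D_2^-}\cdot\binom{D_0^+}{D_2^-}+M_3\binom{D_2^+}{D_4^-}\cdot\binom{D_2^+}{D_4^-}+M_5|D_4^+|^2+|D_2^0|^2+|D_4^0|^2.
\]
The first pair lies in $H_1\times H_1$ and the second in $H_3\times H_3$. So $W$ is invariant and positive definite.

By invariance $\cL$ preserves the form \eqref{eq:ansatz}. With $\beta=r\gamma$ and $\vartheta=r\,d/dr$, homogeneity gives
\begin{equation}\label{eq:reduced}
-\cL b=\frac1r\sum_l\big(-C_2\vartheta^2\gamma+C_1\vartheta\gamma+C_0\gamma\big)_l\,Y_l
\end{equation}
for constant $3\times3$ matrices $C_i$. The matrix $C_2$ is a restriction of the symbol, so it is positive definite. The coefficients $M_j$ will be chosen so that $C_0\bar\beta=\bar\ell$.

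When $\beta=r\bar\beta$, the coefficients in \eqref{eq:grad} are the five non-zero constants
\[
d_l^+=c_l^+(1-l)\bar\beta_l\quad(l=0,2,4),\qquad d_l^-=c_l^-(l+2)\bar\beta_l\quad(l=2,4).
\]
Define stresses by $(\tau_0^+,\tau_2^-)=M_1(d_0^+,d_2^-)$, $(\tau_2^+,\tau_4^-)=M_3(d_2^+,d_4^-)$ and $\tau_4^+=M_5d_4^+$. Varying $\beta_l$ in $\int Wr^2\,dr$ gives
\[
(C_0\bar\beta)_l=-(l+2)c_l^+\tau_l^++(l-1)c_l^-\tau_l^-,
\]
where the last term is absent for $l=0$. Multiply by $\bar\beta_l$ and put $w_l^\pm=\tau_l^\pm d_l^\pm$. The condition $C_0\bar\beta=\bar\ell$ becomes
\[
\mu_0=-2w_0^+,\qquad\mu_2=4w_2^++\tfrac14w_2^-,\qquad\mu_4=2w_4^++\tfrac12w_4^-.
\]
By the definition of $E$ in \eqref{eq:E}, a solution is
\[
w_0^+=-\frac{\mu_0}2,\quad w_2^-=E-w_0^+,\quad w_2^+=\frac{\mu_2}4-\frac{w_2^-}{16},\quad w_4^-=E-w_2^+,\quad w_4^+=E.
\]
Prescribe $\tau_l^\pm=w_l^\pm/d_l^\pm$. Each of the two pairs then satisfies $\tau\cdot d=E>0$. The matrix $E^{-1}\tau\otimes\tau+d^\perp\otimes d^\perp$ is therefore positive definite, and it maps $d$ to $\tau$. This defines $M_1$ and $M_3$. Finally take $M_5=E/(d_4^+)^2$.

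\emph{Step 3: an exact solution.} By \eqref{eq:force} and \eqref{eq:reduced}, the equation $\cL b=\nabla\psi_s(b)$ becomes
\[
-C_2\vartheta^2\gamma+C_1\vartheta\gamma+C_0\gamma=\Lambda(\gamma,r).
\]
For $z=(\gamma-\bar\beta,\vartheta\gamma)$ this is a system $rz'=\mathcal F(z,r)$. Near $(0,0)$ the map $\mathcal F$ is Lipschitz in $z$, with some constant $L$. Since $C_0\bar\beta=\bar\ell$, it satisfies $\mathcal F(0,r)=O(r^m)$ for every $m$.

Fix $m>2L$ and $C$ such that $|\mathcal F(0,r)|\le Cr^m$. For small $r_0$, the map
\[
z\mapsto\int_0^r\mathcal F(z(r'),r')\,\frac{dr'}{r'}
\]
preserves the set of continuous functions on $[0,r_0]$ with $|z|\le2Cm^{-1}r^m$. It is a contraction for the norm $\sup r^{-m}|z|$, with constant at most $L/m$.

Its fixed point gives a solution $b$ that is smooth and has values in $\cQ$ for $0<|x|\le r_0$. It satisfies $|b|\le C|x|$, $|\nabla b|\le C$ and $|\nabla^2b|\le C|x|^{-1}$. Hence $b$ is Lipschitz and belongs to $H^2(B)$, where $B$ is the ball of radius $r_0$. By Remark~\ref{rem:convex} it is the unique minimiser for its boundary values. Lastly $b(0)=0$, which lies in $\overline\cQ$ but not in $\cQ$, because every probability density gives $|y|^4$ a positive mean.
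\end{proof}

\appendix
\section{Appendix: The Multiplier Near the Planar State}

\begin{lemma}\label{lem:app}
Let $\psi_s$ be the Ball--Majumdar potential. Let $Q\in\cQ$ be close to $\bar Q=\operatorname{diag}(\frac16,\frac16,-\frac13)$, with least eigenvalue $d-\frac13$ and corresponding unit eigenvector $n$. Then
\[
\nabla\psi_s(Q)=-\kappa\big(n\otimes n-\tfrac13I\big)+O(1),
\]
where $\kappa d$ is bounded above and below by positive constants.
\end{lemma}

\begin{proof}
Work in an eigenframe of $Q$ with $n=e_3$. Reflection invariance shows that $\nabla\psi_s(Q)$ is diagonal. So the optimal density is proportional to $\exp(\gamma(p_1^2-p_2^2)-\kappa p_3^2)$ for some $\gamma,\kappa\in\R$. Denote its averages by $\langle\cdot\rangle$. Integrating in the azimuthal angle gives
\[
Q_{11}-Q_{22}=\Big\langle(1-p_3^2)\,\frac{I_1}{I_0}\big(\gamma(1-p_3^2)\big)\Big\rangle,\qquad d=\langle p_3^2\rangle,
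\]
where the ratio $I_1/I_0$ of modified Bessel functions is odd and strictly increasing.

Both left-hand sides tend to zero as $Q\to\bar Q$, and this forces $\gamma\to0$. The law of $p_3$ is then comparable, with uniform constants, to the probability density proportional to $e^{-\kappa p_3^2}$ on $[-1,1]$. Since $d\to0$, it follows that $\kappa\to+\infty$ and that $d$ is comparable to $\kappa^{-1}$.
\end{proof}

\end{document}
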